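\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Truncated Binomials Meet Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated binomial polynomial $T_{n,k}$ consists of the terms of
$(1+x)^n$ of degree at most $k$. It is conjectured to be irreducible over
$\mathbb Q$ whenever $1\le k\le n-2$. Equivalently, every non-constant
derivative of $1+x+\cdots+x^N$ should be irreducible. The case of the first
derivative was conjectured by Filaseta in 1986 and is known for almost all $N$.

We prove Filaseta's conjecture for every $N$. We also show that the general
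conjecture has only finitely many exceptions $(n,k)$. The latter proof is
unconditional for $n\le k^2$; for $n>k^2$ it uses the $abc$ inequality, proofs
of which were announced in December 2026. Our method adapts the representations
$n=Pq+a$ and the companion equations of Luca, Maynard, Noubissie, Ouaknine and
Worrell to a number field that varies with $n$.
\end{abstract}

\maketitle

\section{Introduction}
For integers $n$ and $k$ with $1\le k\le n-2$, the \emph{truncated binomial
polynomial} is
\begin{equation}
T_{n,k}(x):=\sum_{j=0}^k\binom nj x^j .
\label{eq:T}
\end{equation}
Put $r:=n-k$. Up to a constant factor and a M\"obius transformation defined
over $\mathbb Q$, this polynomial coincides with
\begin{equation}
\frac{d^{\,r-1}}{dx^{r-1}}\bigl(1+x+\cdots+x^{n-1}\bigr).
\label{eq:der}
\end{equation}
In particular, one of the two is irreducible over $\mathbb Q$ if and only if the
other is.\footnote{The value $k=n-1$ is excluded because $1+x+\cdots+x^{n-1}$ is
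reducible for composite $n$.}

Filaseta conjectured in 1986 that~\eqref{eq:der} is always irreducible when
$r=2$, and Lam extended the conjecture to all $r\ge2$; see~\cite{BFLT}. The
same question arose in the form~\eqref{eq:T} from work of Scherbak on the
Schubert calculus of Grassmannians, and in that form it was taken up by
Filaseta, Kumchev and Pasechnik~\cite{FKP}.

To our knowledge, the state of the art is as follows. Borisov, Filaseta, Lam
and Trifonov~\cite{BFLT} proved Filaseta's conjecture for all but
$O(X^{1/3+\varepsilon})$ integers $n\le X$. For each fixed $r$ they also proved
irreducibility for a set of $n$ of density one. Borisov~\cite{Bor} obtained a
density-one result for a family of trinomials that includes the case $r=2$. For
each fixed $k$, the polynomial $T_{n,k}$ is irreducible once $n$ is large
enough~\cite{FKP}. It is also irreducible for $2k\le n<(k+1)^3$, by Khanduja,
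Khassa and Laishram~\cite{KKL}, and for $2k\le n<(k+1)^{10}$, by Laishram and
Yadav~\cite{LY}. Thus infinitely many exceptions remained possible for every
fixed $r$, and also for $k$ growing slowly with $n$. By contrast, Stieltjes'
analogous conjecture on Legendre polynomials was recently proved by
Deng~\cite{Deng}.

This paper makes two contributions. The first (Theorem~\ref{thm:main}) is that
$T_{n,k}$ is reducible for only finitely many pairs $(n,k)$. We do not show
that this finite set is empty. In the range $n>k^2$, and only there, the proof
uses the $abc$ inequality, for which it relies on a recent preprint~\cite{OAI}.
The second contribution (Theorem~\ref{thm:fil}) is a proof of Filaseta's
conjecture for all $n$. It uses neither the $abc$ inequality nor machine
computation.

Our starting point is the construction of a Universal Skolem Set by Luca,
Maynard, Noubissie, Ouaknine and Worrell~\cite{LMNOW}. To study a zero of a
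linear recurrence at index $n$, they write $n=Pq+a$ with $P$ prime and apply
the Frobenius automorphism. This gives a congruence modulo $P$ that involves
only $q$ and $a$. An estimate for a norm promotes the congruence to a
\emph{companion equation}. Since that equation has few solutions, a large zero
cannot have many representations.

Here is how the idea applies to~\eqref{eq:T}. After a change of variable, the
roots $\beta$ of $T_{n,k}$ are algebraic integers. When $r$ is small compared
with $n$, they lie just outside the unit circle. A representation $n=Pq+a$ with
$a<r\le P$ gives $\beta^q\equiv1$ modulo the primes above $P$ that do not divide
$\beta$. The companion equation is therefore $\beta^q=1$, which has no
solutions. In~\cite{LMNOW} the number field is fixed, and one would now have a
contradiction. In our setting the field $\mathbb Q(\beta)$ varies with $n$, and
the norm estimate shows instead that $P$ is heavily ramified in it. Every
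representation then contributes to the discriminant of $\mathbb Q(\beta)$, and
there are so many that the degree of $\beta$ must be close to $n$. We obtain
enough representations for \emph{every} $n$ by allowing powers of primes in
place of $P$.

Several other ideas are borrowed. Playing a Frobenius congruence against the
height of an algebraic number goes back to Dobrowolski~\cite{Dob}. The local
computation in Appendix~\ref{sec:diff} follows Fontaine's treatment of
differentials of roots of unity~\cite{Fon}. The Newton polygons that we use are
of the kind studied in~\cite{BFLT,FKP}. For $r=2$ we compare the complex and
$p$-adic sizes of the resultant of two putative factors, as Borisov
does~\cite{Bor}, and combine this with the trace of $\beta-\beta^{-1}$, which
Selmer~\cite{Sel} used for $x^n-x-1$. Section~\ref{sec:main} treats the general
conjecture and Section~\ref{sec:fil} treats Filaseta's.

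\section{Background}
This section fixes notation and collects the results that we quote.

\subsection{Asymptotic notation}
All constants implied by $O(\cdot)$ and $\ll$ are absolute unless a subscript
indicates otherwise. The letter $P$ always denotes a prime, and $\rad(m)$ is
the product of the primes dividing $m$. We write $v=v_P$ for the valuation on
$\overline{\mathbb Q}_P$ with $v(P)=1$.

\subsection{Number fields}
\label{sec:fields}
For a finite extension $L$ of $\mathbb Q_P$, let $\delta(L)$ be the valuation of
the different $\mathfrak D_{L/\mathbb Q_P}$. We need the following facts
from~\cite[Chapters III and IV]{Serre}.
\begin{enumerate}
\item If $L$ has ramification index $e_L$, then $\delta(L)\ge1-1/e_L$.
\item If $\zeta$ is a root of unity of order $P^i$ with $i\ge1$, then
$\mathbb Q_P(\zeta)$ has ring of integers $\mathbb Z_P[\zeta]$, and
$\delta(\mathbb Q_P(\zeta))=i-1/(P-1)$.
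\item If $L_0\subseteq L$, then
$\delta(L)=\delta(L_0)+v(\mathfrak D_{L/L_0})$, and the module of differentials
$\Omega_{\mathcal O_L/\mathcal O_{L_0}}$ is isomorphic to
$\mathcal O_L/\mathfrak D_{L/L_0}$.
\end{enumerate}

Let $K=\mathbb Q(\beta)$, where $\beta$ is an algebraic integer of degree $d$.
We write $\langle\,\cdot\,\rangle_P$ for the average over the $d$ embeddings of
$K$ in $\overline{\mathbb Q}_P$. Each embedding determines a completion $L$ of
$K$, and
\begin{equation}
\langle v(\gamma)\rangle_P=\frac{v(N_{K/\mathbb Q}\gamma)}d
\quad(\gamma\in K^\times),
\qquad
\langle\delta(L)\rangle_P=\frac{v(\disc K)}d .
\label{eq:avg}
\end{equation}
If every conjugate of $\beta$ has modulus at most $\rho$, then Hadamard's
inequality for the Vandermonde determinant gives
\begin{equation}
|\disc K|\le d^{\,d}\rho^{\,d(d-1)}.
\label{eq:had}
\end{equation}

\subsection{Non-overlapping domains}
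Let $\phi$ map the unit disc conformally onto a domain $D$. The \emph{conformal
radius} of $D$ at $\phi(0)$ is $|\phi'(0)|$. The next inequality is classical;
see Nehari~\cite{Neh}.

\begin{lemma}
\label{lem:neh}
Let $D_1,\dots,D_N\subsetneq\mathbb C$ be pairwise disjoint simply connected
domains, and let $R_i$ be the conformal radius of $D_i$ at $z_i\in D_i$. If
$w_1,\dots,w_N$ are real numbers with sum zero, then
\[
\sum_i w_i^2\log R_i+\sum_{i\ne j}w_iw_j\log|z_i-z_j|\le0 .
\]
\end{lemma}
\begin{proof}
Let $\phi_i$ be the corresponding conformal maps. Replacing $\phi_i(z)$ by
$\phi_i(sz)$ and letting $s\uparrow1$ at the end, we may assume that they
extend conformally past the closed unit disc, with disjoint images. Let $\mu_i$
be the image under $\phi_i$ of normalised arc length on the unit circle. By the
mean value property, $\iint\log|x-y|\,d\mu_i\,d\mu_j$ equals $\log|z_i-z_j|$ for
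$i\ne j$. It equals $\log R_i$ for $i=j$, as one sees by dividing
$\phi_i(z)-\phi_i(z')$ by $z-z'$. The signed measure $\sum w_i\mu_i$ has total
mass zero, so its logarithmic energy is non-negative~\cite[Lemma I.1.8]{ST}.
\end{proof}

\subsection{Prime factors of integers}
We use the Prime Number Theorem, Chebyshev's bound
$\sum_{P^s\le Y}\log P\ll Y$, and the bound
\begin{equation}
\log\tau(m)\ll\frac{\log X}{\log\log X}\qquad(m\le X,\ X\ge16)
\label{eq:div}
\end{equation}
for the number $\tau(m)$ of divisors of $m$~\cite[Theorem 317]{HW}.

The \emph{$abc$ inequality} states that
$c\ll_\varepsilon\rad(abc)^{1+\varepsilon}$ for every $\varepsilon>0$ and all
coprime positive integers with $a+b=c$. It is a special case of Vojta's
inequality with truncated counting functions, which is~\cite[Theorem A]{OAI}. A
second proof of a form of Vojta's inequality is described
in~\cite[Appendix A]{Kra}. The $abc$ inequality implies that
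$\rad(G(m))\gg_{G,\varepsilon}m^{\deg G-1-\varepsilon}$ for every
$G\in\mathbb Z[x]$ without repeated roots and all large
$m$~\cite[Corollary 1]{Gra}. Taking $G=x(x+1)\cdots(x+23)$, we obtain
\begin{equation}
\prod_{i=0}^{23}\frac{m+i}{\rad(m+i)}\le m^{3/2}
\quad\text{for all sufficiently large }m.
\label{eq:abc}
\end{equation}

\section{Finitely Many Exceptions}
\label{sec:main}
In this section we show that the conjecture of Lam can fail only finitely often.

\begin{theorem}
\label{thm:main}
There is an absolute constant $k_0$ such that $T_{n,k}$ is irreducible over
$\mathbb Q$ whenever $k\ge k_0$ and $k+2\le n\le k^2$. Granted the $abc$
inequality, $k_0$ can be chosen so that the same holds for all $n\ge k+2$, and
$T_{n,k}$ is reducible for only finitely many pairs with $1\le k\le n-2$.
\end{theorem}

The last assertion follows from the one before it. Indeed, $T_{n,1}$ is linear
and $T_{n,2}$ has negative discriminant. For each fixed $k\ge3$, the polynomial
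$T_{n,k}$ is irreducible for all sufficiently large $n$ by~\cite{FKP}.

We prove the other assertions in five steps. Steps 1--4 establish the following
bound, which gives irreducibility when $r$ is small compared with $n$.

\begin{proposition}
\label{prop:deg}
Let $n\ge16$ and $2\le r\le n/2$, and put
\[
\eta:=\frac1{\log(n/r)}+\frac1{\sqrt{\log\log n}} .
\]
Every root of $T_{n,n-r}$ has degree at least $(1-O(\eta))n$ over $\mathbb Q$.
\end{proposition}

\textbf{Step 1: Change of variable.}
For any $r=n-k\ge2$, let $f$ be the quotient of $x^n$ on division by $(x-1)^r$.
Expanding at $1$ and at infinity gives
\begin{equation}
f(x)=\sum_{j=0}^k\binom nj(x-1)^{k-j}
=\sum_{j=0}^k\binom{r-1+j}{j}x^{k-j}.
\label{eq:f}
\end{equation}
The first expression is $(x-1)^kT_{n,k}(1/(x-1))$. The second is the reciprocal
of the polynomial~\eqref{eq:der}, divided by $(r-1)!$. We may therefore work
with the monic integer polynomial $f$. It satisfies
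\begin{equation}
(x-1)^rf(x)=x^n-S(x),\qquad S(x):=\sum_{j=0}^{r-1}\binom nj(x-1)^j.
\label{eq:S}
\end{equation}
The coefficients in the second expression of~\eqref{eq:f} are positive and
strictly increasing in $j$. By the Enestr\"om--Kakeya theorem, all roots of $f$
have modulus greater than $1$. Let $\rho$ be the largest of these moduli.

Until the end of Step 4 we assume the hypotheses of Proposition~\ref{prop:deg}.
Put
\[
H:=\log\binom n{r-1},\qquad
c:=\frac{n(n-1)\cdots(n-r+1)}{(r-1)!}=(n-r+1)e^H .
\]
Then $H\ge\log n$ and $H\ge\frac r2\log(n/r)$. Hence each of $r$, $rH/n$ and
$H/\sqrt{\log H}$ is $O(\eta H)$. By~\eqref{eq:S}, a root $\beta$ of $f$
satisfies $|\beta|^n\le re^H(2|\beta|)^{r-1}$. Thus
$(n-r+1)\log\rho\le H+2r$, and so
\begin{equation}
H':=n\log\rho\le H+O(\eta H)\ll H .
\label{eq:house}
\end{equation}
Fix a root $\beta$ of $f$, of degree $d$, and put $K:=\mathbb Q(\beta)$.

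\textbf{Step 2: Reduction modulo powers of $P$.}
For each prime $P$, choose $a\in\{0,\dots,r-1\}$ so that $E:=v(n-a)$ is as large
as possible. Put
\[
\lambda:=\left\lfloor\frac{\log(r-1)}{\log P}\right\rfloor,\qquad
e:=E-\lambda-v(2).
\]
If $e\ge1$, we write $n=P^eq+a$ and call this the \emph{representation} of $n$
attached to $P$. Here $q$ may be divisible by $P$. Let $M$ be the product of the
prime powers $P^e$ over all representations.

For $1\le i<r$ we have $v\bigl(\binom{n-a}i\bigr)\ge E-v(i)\ge E-\lambda$.
Multiplying the expansions of $(1+z)^a$ and $(1+z)^{n-a}$, we deduce that
\begin{equation}
\binom nj\equiv\binom aj\pmod{P^{e+v(2)}}\qquad(0\le j<r).
\label{eq:binom}
\end{equation}
Since $a<r$, this says that $S(x)\equiv x^a$. By~\eqref{eq:S}, every embedding
of $K$ in $\overline{\mathbb Q}_P$ therefore satisfies
\begin{equation}
v\Bigl(\beta^a\bigl(\beta^{P^eq}-1\bigr)\Bigr)\ge e+v(2).
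\label{eq:cong}
\end{equation}

We next estimate $M$. For $a'\ne a$ in $\{0,\dots,r-1\}$, the choice of $a$
gives $v(n-a')\le v(a-a')$. The product of the numbers $|a-a'|$ is
$a!\,(r-1-a)!$, which divides $(r-1)!$. Hence $v(c)\le E$. Since
$\sum_P\lambda\log P\ll r$, it follows that
\begin{equation}
\log M\ge\log c-O(r)\ge\log n+H-O(\eta H).
\label{eq:M}
\end{equation}
On the other hand, $P^e$ divides $n-r+1$ if $a=r-1$, and it divides
$\binom n{r-1}$ if $a<r-1$, by~\eqref{eq:binom}. So $M$ divides $c$, and
$\log M\le2H$.

\textbf{Step 3: Companion equation.}
The \emph{companion equations} of the representation $n=P^eq+a$ are
\[
\beta^{qP^j}=1\qquad(0\le j<e).
\]
None of them holds, because $|\beta|>1$. So the norm of $\beta^{qP^j}-1$ is a
non-zero integer, of absolute value at most $(2\rho^{qP^j})^d$. Writing
$x_j:=v(\beta^{qP^j}-1)$, we obtain from~\eqref{eq:avg} that
\begin{equation}
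\langle x_j\rangle_P\log P\le\frac{H'}{P^{e-j}}+\log2 .
\label{eq:liou}
\end{equation}
The following claim, proved in Appendix~\ref{sec:diff}, shows that
congruence~\eqref{eq:cong} forces either the $x_j$ or the different to be large.

\begin{claim}
\label{claim:diff}
Let $L$ be a finite extension of $\mathbb Q_P$, let $e\ge1$, and let $u\in L$
satisfy $v(u^{P^e}-1)\ge e+v(2)$. Then
\[
\delta(L)\ge e-\frac2{P-1}
-\sum_{j=0}^{e-1}\min\left\{1,\frac{v(u^{P^j}-1)}{\max\{1,j\}}\right\}.
\]
\end{claim}

For an embedding with $v(\beta)=0$, the claim applies to $u=\beta^q$
by~\eqref{eq:cong}. For an embedding with $v(\beta)>0$, the
inequality~\eqref{eq:cong} gives $e\le r\,v(\beta)$. In both cases,
\[
\delta(L)\ge e-r\,v(\beta)-\frac2{P-1}
-\sum_{j=0}^{e-1}\min\left\{1,\frac{x_j}{\max\{1,j\}}\right\}.
\]
We average over embeddings, multiply by $\log P$, and sum over all
representations. By~\eqref{eq:avg} we have
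$\sum_P\langle v(\beta)\rangle_P\log P\le\log\rho$. Using~\eqref{eq:liou}, we
find that
\begin{equation}
\frac{\log|\disc K|}d\ge\log M-r\log\rho-\Sigma_1-\Sigma_2,
\label{eq:low}
\end{equation}
where
\begin{align*}
\Sigma_1&:=\sum_{P^e\|M}\Biggl(\frac{2\log P}{P-1}
+\sum_{j=0}^{e-1}\frac{\log2}{\max\{1,j\}}\Biggr),\\
\Sigma_2&:=\sum_{P^e\|M}\ \sum_{s=1}^e\min\left\{\log P,\frac{H'}{P^s}\right\}.
\end{align*}

\textbf{Step 4: The case of small $r$.}
The contribution of $P^e$ to $\Sigma_1$ is $O(\log(e+1))$. Since
$\log M\le2H$, the bound~\eqref{eq:div} gives
$\Sigma_1\ll\log\tau(M)\ll H/\log H$. For the same reason, $M$ has
$O(H/\log H)$ distinct prime factors.

To bound $\Sigma_2$, put $Y:=H/\sqrt{\log H}$. The terms with $P^s\le Y$
contribute $O(Y)$ by Chebyshev's bound. For each prime factor $P$ of $M$, the
terms with $P^s>Y$ contribute at most $2H'/Y$. Hence
\[
\Sigma_2\ll Y+\frac{H}{\log H}\cdot\frac HY\ll\frac H{\sqrt{\log H}} .
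\]
Also $r\log\rho=rH'/n=O(\eta H)$. Substituting these estimates
and~\eqref{eq:M} in~\eqref{eq:low}, and comparing with~\eqref{eq:had}
and~\eqref{eq:house}, we get
\[
\log n+H-O(\eta H)\le\frac{\log|\disc K|}d
\le\log d+d\log\rho\le\log n+\frac dnH+O(\eta H).
\]
Thus $d\ge(1-O(\eta))n$, which proves Proposition~\ref{prop:deg}.

Consequently there is an absolute constant $\varepsilon>0$ such that, for $n$
large and $2\le r\le\varepsilon n$, every root of $f$ has degree greater than
$k/2$. In that range $f$ is irreducible.

\textbf{Step 5: The case of large $r$.}
Now suppose that $r>\varepsilon n$ and that $k$ is large. Call
$a\in\{0,\dots,k-1\}$ \emph{good} if $n=Pq+a$ for some prime $P>k$ with
$P\nmid q$. Such a prime divides no other integer between $n-k$ and $n$.

For good $a$, the coefficient $\binom nj$ in~\eqref{eq:f} has valuation $0$ for
$j\le a$ and valuation $1$ for $a<j\le k$. The coefficient $\binom{r-1+j}j$ has
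valuation $0$ for $j\le k-a$ and valuation $1$ for $k-a<j\le k$. So, as
in~\cite{FKP}, the Newton polygons at $1$ and at $0$ show that $f$ is a product
over $\mathbb Q_P$ of irreducible factors of degrees $k-a$ and $a$, the latter
being absent if $a=0$. If $f$ has a proper factor of degree $d$ over
$\mathbb Q$, then $a\in\{d,k-d\}$. It therefore suffices to find three good
values of $a$.

If $n\le100k$, the interval $(\max\{k,n-k\},n]$ has length at least
$\min\{\varepsilon,1/100\}\,n$. By the Prime Number Theorem it contains three
primes $P$, and each $a=n-P$ is good.

Suppose that $n>100k$, and assume that at most two values of $a$ are good. Let
$W$ be the part of $n(n-1)\cdots(n-k+1)$ composed of primes greater than $k$.
It is also the corresponding part of $\binom nk$. Every prime power dividing
$\binom nk$ is at most $n$. For large $k$ we have $\pi(k)\le k/10$ and
$\pi(k)\log k\le3k/2$, and so
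\[
\log W\ge k\log\frac nk-\pi(k)\log n\ge\frac k2\log\frac nk .
\]
Write $W=W_1W_2$, where $W_1$ is the product of the primes that divide $W$
exactly once. Our assumption gives $W_1\le n^2$.

If $n\le k^2$, then $W_2=1$, since $P^2>n$ for $P>k$. Hence
$10^k\le W\le k^4$, which is false. This proves the first assertion of
Theorem~\ref{thm:main}.

If $n>k^2$, then $W\ge n^{k/4}$. Cover the integers from $n-k+1$ to $n$ by
$\lceil k/24\rceil$ blocks of $24$ consecutive integers, each block starting
between $n/2$ and $n$. By~\eqref{eq:abc},
\[
W_2\le\prod_{a=0}^{k-1}\left(\frac{n-a}{\rad(n-a)}\right)^2\le n^{k/8+3}.
\]
Hence $k/4\le k/8+5$, which is false for $k>40$. The proof of
Theorem~\ref{thm:main} is complete.

\section{The First Derivative}
\label{sec:fil}
For $r=2$ the exceptional set can be removed altogether.

\begin{theorem}
\label{thm:fil}
For every $N\ge2$, the derivative of $1+x+\cdots+x^N$ is irreducible over
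$\mathbb Q$.
\end{theorem}

Put $n:=N+1$, $k:=n-2$ and $c:=n(n-1)$. By Step 1 it suffices to treat the
polynomial $f$ defined by
\[
F(x):=(x-1)^2f(x)=x^n-nx+n-1 .
\]
We have $f(0)=n-1$ and $f(1)=c/2$. Every root $\beta$ of $f$ satisfies
$|\beta|>1$ and $\beta^n=n\beta-n+1$. It follows that
\begin{equation}
\log|\beta|\le\frac{\log(2n)}{n-1},\qquad
f'(\beta)=\frac c{\beta(\beta-1)} .
\label{eq:root}
\end{equation}

Suppose that $f=gh$, where $g,h\in\mathbb Z[x]$ are monic of degrees
$d,d'\ge1$. Put $n_1:=|g(0)|$ and $n_2:=|h(0)|$. Then $n_1n_2=n-1$ and
$n_1,n_2\ge2$. In Section~\ref{sec:trace} we show that $n_1$ and $n_2$ are large
compared with the primes dividing $c$. In Section~\ref{sec:res} we bound the
resultant of $g$ and $h$ from above and below, and in Section~\ref{sec:end} we
show that these bounds are incompatible.

The relevant representations are now $n=P^eq+a$ with $a\in\{0,1\}$, $e\ge1$ and
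$P\nmid q$. There is one for each prime $P$ dividing $c$. For these we can
locate the roots of $f$ exactly relative to the solutions of the companion
equation $\zeta^q=1$. The proof is in Appendix~\ref{sec:blocks}.

\begin{claim}
\label{claim:blocks}
For such a representation, $f$ has exactly $a$ roots of positive valuation in
$\overline{\mathbb Q}_P$. If $a=1$, that root has valuation $e$. Every other
root is congruent, modulo the maximal ideal, to a unique $q$-th root of unity.
The roots congruent to a given $\zeta$ can be partitioned into sets
$Z_1,\dots,Z_e$ with the following properties.
\begin{enumerate}
\item $|Z_j|=P^j-P^{j-1}$ for $j\ge2$, while $|Z_1|=P$ if $\zeta\ne1$ and
$|Z_1|=P-2$ if $\zeta=1$.
\item Each non-empty $Z_j$ is the set of roots of a polynomial that is
irreducible over the maximal unramified extension of $\mathbb Q_P$.
\item $v(\beta-\beta')=1/|Z_j|$ whenever $\beta\in Z_i$, $\beta'\in Z_j$ and
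$i<j$.
\end{enumerate}
\end{claim}

By (2), each $Z_j$ consists entirely of roots of $g$ or entirely of roots of
$h$. Since there is at most one root of positive valuation at each prime, $n_1$
and $n_2$ are coprime. In particular $n\ge7$.

\subsection{Bounding the radical}
\label{sec:trace}

\begin{lemma}
\label{lem:rad}
We have $\rad(nn_2)\le2.07\,n_1\log n_1$, and likewise with $n_1$ and $n_2$
interchanged. Moreover $n_1,n_2\notin\{2,3,4,6\}$ and $n\ge57$.
\end{lemma}
\begin{proof}
Let $\xi\in\mathbb Q$ be the sum of $\beta-\beta^{-1}$ over the roots of $g$. If
$P\nmid n_1$, then $v(\xi)\ge0$. If $P^e\,\|\,n_1$ with $e\ge1$, then exactly one
root of $g$ has positive valuation, namely $e$, and so $v(\xi)=-e$. Thus
$n_1\xi$ is a non-zero integer.

Let $P$ divide $nn_2$. Then all roots of $g$ are units at $P$. By
Claim~\ref{claim:blocks}(1), the number of them congruent to any $\zeta\ne1$ is
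a multiple of $P$. Those congruent to $1$ satisfy $\beta-\beta^{-1}\equiv0$.
Hence $v(\xi)>0$. We conclude that $\rad(nn_2)$ divides $n_1\xi$.

Since $n\ge7$, we have $\log|\beta|\le0.44$ by~\eqref{eq:root}. Therefore
\[
|\operatorname{Re}(\beta-\beta^{-1})|\le|\beta|-|\beta|^{-1}
=2\sinh(\log|\beta|)\le2.07\log|\beta| .
\]
Summing over the roots of $g$ gives $|\xi|\le2.07\log n_1$, which proves the
inequality.

The integer $\rad(nn_2)$ is a product of at least two primes, none of which
divides $n_1$. For $n_1=2,3,4,6$ it is thus at least $15,10,15,35$ respectively,
whereas $2.07\,n_1\log n_1$ is less than $3,7,12,23$. So these values do not
occur, and by symmetry they do not occur for $n_2$. If $n\le56$, we may then
suppose that $n_1=5$ and $n_2\in\{7,8,9,11\}$. This gives
$\rad(nn_2)=42,82,138,154$ respectively, whereas $2.07\cdot5\log5<17$.
\end{proof}

\subsection{Bounding the resultant}
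\label{sec:res}
Put
\[
\mathcal R:=|\Res(g,h)|,\qquad
\sigma:=\sum_{P^2\mid c}\frac{P\log P}{P^2-1},\qquad
G:=\log(4\sqrt c).
\]

\begin{lemma}
\label{lem:up}
$\log\mathcal R\le n\sigma$.
\end{lemma}
\begin{proof}
For a root $\beta$ of $g$, the identity~\eqref{eq:root} reads
\begin{equation}
g'(\beta)\,h(\beta)\,\beta(\beta-1)=c.
\label{eq:gh}
\end{equation}
So only primes dividing $c$ can divide $\mathcal R$. Fix such a prime, with
representation $n=P^eq+a$. The valuation of $\mathcal R$ is the sum of
$v(\beta-\beta')$ over roots $\beta$ of $g$ and $\beta'$ of $h$. A pair
contributes only if both roots are congruent to the same $\zeta$.

Fix $\zeta$. Let $N_j$ be the number of roots in $Z_1\cup\dots\cup Z_{j-1}$ that
belong to a different factor from $Z_j$, with $N_1=0$. By
Claim~\ref{claim:blocks}(3), the contribution of $\zeta$ is $N_2+\dots+N_e$. We
assert that
\[
N_j+N_{j-1}\le P^{j-1}\qquad(2\le j\le e).
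\]
If $Z_j$ and $Z_{j-1}$ belong to different factors, the left-hand side equals
$|Z_1\cup\dots\cup Z_{j-1}|$, which is at most $P^{j-1}$. If they belong to the
same factor, then $N_j=N_{j-1}\le P^{j-2}$. (An empty $Z_1$ may be assigned to
either factor.)

The contribution of $\zeta$ is therefore zero if $e=1$. Otherwise it is at most
$P^{e-1}+P^{e-3}+\cdots\le P^e\cdot P/(P^2-1)$. There are $q$ values of $\zeta$,
and $P^eq\le n$.
\end{proof}

\begin{lemma}
\label{lem:down}
$\log\mathcal R\ge\dfrac{dd'}k\,G-\log\dfrac c2$.
\end{lemma}
\begin{proof}
Consider the rational function $\psi(x):=x^n/(nx-n+1)$. Its critical points are
$0$, $1$ and $\infty$, with critical values $0$, $1$ and $\infty$. The solutions
of $\psi(x)=1$ are the roots of $F$.

Put $D:=\mathbb C\setminus(-\infty,0]$. Over $D\setminus\{1\}$, which is
conformally a punctured disc, $\psi$ is an unramified covering. Hence each
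component of $\psi^{-1}(D)$ contains exactly one preimage of $1$. The component
containing a root $\beta$ of $f$ is mapped conformally onto $D$, since $\beta$
is a simple root of $F$. The conformal radius of $D$ at $1$ is $4$. So the roots
of $f$ lie in pairwise disjoint simply connected domains, with conformal radii
\[
R_\beta=\frac4{|\psi'(\beta)|}=\frac{4|\beta|^{n+1}}{c\,|\beta-1|}.
\]

Summing over the roots of $g$, and using~\eqref{eq:gh} for the second line, we
get
\begin{align*}
\sum_\beta\log R_\beta&=d\log(4/c)+(n+1)\log n_1-\log|g(1)|,\\
\sum_{\beta\ne\beta'}\log|\beta-\beta'|
&=d\log c-\log n_1-\log|g(1)|-\log\mathcal R .
\end{align*}
Next,
\[
|\beta|^{2n}-c|\beta-1|^2=|n\beta-n+1|^2-c|\beta-1|^2=n|\beta|^2-(n-1)>0 .
\]
Hence $n\log n_1\ge\frac d2\log c+\log|g(1)|$. The two sums above therefore add
up to at least $dG-\log|g(1)|-\log\mathcal R$. The analogous bound holds for
$h$.

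Apply Lemma~\ref{lem:neh} with weight $1/d$ at the roots of $g$ and weight
$-1/d'$ at the roots of $h$. The mixed terms contribute
$-2(\log\mathcal R)/(dd')$, so
\[
\left(\frac1d+\frac1{d'}\right)^2\log\mathcal R
\ge\left(\frac1d+\frac1{d'}\right)G
-\frac{\log|g(1)|}{d^2}-\frac{\log|h(1)|}{d'^2}.
\]
The lemma follows, since $d+d'=k$ and since $|g(1)|$ and $|h(1)|$ are positive
integers with product $c/2$.
\end{proof}

\subsection{Comparing the bounds}
\label{sec:end}
We may suppose that $d\le d'$. Put $t:=dG/k$, so that $t\le G/2$.
By~\eqref{eq:root},
\[
\log n_1\le\frac{d\log(2n)}{n-1}\le t .
\]
Lemmas~\ref{lem:up} and~\ref{lem:down} give
\begin{equation}
\sigma\ge\left(1-\frac2n\right)t\left(1-\frac tG\right)-\frac{\log(c/2)}n .
\label{eq:final}
\end{equation}
The expression $t(1-t/G)$ increases with $G$, and with $t$ for $t\le G/2$. The
term $\log(c/2)/n$ decreases for $n\ge57$. So we may substitute lower bounds for
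$t$, $G$ and $n$ on the right of~\eqref{eq:final}.

Let $Q$ be the product of the primes whose squares divide $c$, and let $s$ be
their number. The summand $P\log P/(P^2-1)$ of $\sigma$ decreases with $P$. For
$P=2,3,5$ it is less than $0.4622$, $0.4120$, $0.3354$ respectively. We
distinguish three cases.

\emph{Case $s\le2$.} Here $\sigma<0.875$. By Lemma~\ref{lem:rad} we have
$n\ge57$ and $n_1\ge5$, so $G>5.42$ and $t>1.6$. The right-hand side
of~\eqref{eq:final} exceeds $1.088-0.130>0.95$, a contradiction.

\emph{Case $s=3$.} Here $\sigma<1.21$. One of $n$ and $n-1$ is divisible by the
squares of two primes. The only such integers below $100$ are $36$ and $72$, and
their neighbours are squarefree. So $n\ge100$ and $G>5.98$. If $n_1$ were $5$ or
$7$, then $Q$ would divide $nn_2$, and Lemma~\ref{lem:rad} would give
$30\le2.07\cdot7\log7<29$. Hence $n_1\ge8$ and $t>2.079$. The right-hand side
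of~\eqref{eq:final} exceeds $1.329-0.086>1.24$, a contradiction.

\emph{Case $s\ge4$.} Put $\ell:=\log Q\ge\log210>5.347$. Since
$P/(P^2-1)\le7/48$ for $P\ge7$, we have
\[
\sigma\le\frac7{48}\,\ell
+\sum_{P\le5}\left(\frac P{P^2-1}-\frac7{48}\right)\log P
<0.146\,\ell+0.714 .
\]
As $c$ is not a square, $c\ge2Q^2$. Hence $n\ge298$ and $G>\ell+1.73$.

A prime factor of $Q$ either divides $nn_2$ or has its square dividing $n_1$. So
Lemma~\ref{lem:rad} gives
\[
e^\ell=Q\le\rad(nn_2)\sqrt{n_1}\le2.07\,t\,e^{3t/2}.
\]
If $t\le0.46\,\ell$, this implies $e^{0.31\ell}\le0.953\,\ell$, which is false
for $\ell\ge5.347$. Thus $t>0.46\,\ell$, and
\[
t\left(1-\frac tG\right)
\ge0.46\,\ell\left(1-\frac{0.46\,\ell}{\ell+1.73}\right)
>0.2484\,\ell+0.276 .
\]
For $n\ge298$ we have $1-2/n>0.9932$ and $\log(c/2)/n<0.036$. The right-hand
side of~\eqref{eq:final} therefore exceeds $0.246\,\ell+0.238$. Comparing this
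with the upper bound for $\sigma$ gives $\ell<4.76$, a contradiction.

Hence no factorisation $f=gh$ exists, and Theorem~\ref{thm:fil} is proved.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Claim~\ref{claim:diff}}
\label{sec:diff}
The hypothesis implies that $u$ is a unit and that $v(u-1)>0$. Since
$1+v(2)>1/(P-1)$, the $P$-adic exponential and logarithm define an element
\[
w:=\exp\bigl(P^{1-e}\log(u^{P^e})\bigr)\in L
\]
with $v(w-1)\ge1$ and $w^{P^{e-1}}=u^{P^e}$. Thus $\zeta:=u^P/w$ is a root of
unity in $L$, of order $P^i$ for some $i$ with $0\le i\le e-1$.

For $j>i$ we have $u^{P^j}=w^{P^{j-1}}$, and so $v(u^{P^j}-1)\ge j$. The terms
with $i<j\le e-1$ in the sum of the claim are therefore equal to $1$. It remains
to prove that
\begin{equation}
\delta(L)\ge i+1-\frac2{P-1}-\min\{1,v(u-1)\}.
\label{eq:goal}
\end{equation}
We use facts (1)--(3) of Section~\ref{sec:fields}. If $i=0$,
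then~\eqref{eq:goal} follows from (1), because $v(u-1)\ge1/e_L$. If $P^i=2$, the
right-hand side of~\eqref{eq:goal} is negative.

In the remaining cases, the field $L_0:=\mathbb Q_P(\zeta)$ has
$\delta(L_0)=i-1/(P-1)>0$. Write $w=1+Py$ with $y\in\mathcal O_L$, and put
$\Omega:=\Omega_{\mathcal O_L/\mathbb Z_P}$. Differentiating $\zeta w=u^P$ gives
\[
w\,d\zeta=Pu^{P-1}\,du-P\zeta\,dy\in P\Omega .
\]
Since $\mathcal O_{L_0}=\mathbb Z_P[\zeta]$, we have
$\Omega_{\mathcal O_L/\mathcal O_{L_0}}=\Omega/\mathcal O_L\,d\zeta$. This
module therefore maps onto $\Omega/P\Omega$. By (3),
\[
\delta(L)-\delta(L_0)=v(\mathfrak D_{L/L_0})\ge\min\{1,\delta(L)\}.
\]
As $\delta(L_0)>0$, the minimum must be $1$. Hence
$\delta(L)\ge i+1-1/(P-1)$, which implies~\eqref{eq:goal}. \qed

\subsection{Proof of Claim~\ref{claim:blocks}}
\label{sec:blocks}
Put $m:=n-a=P^eq$. For both values of $a$,
\[
F(x)=x^a(x^m-1)-m(x-1)\equiv x^a(x^q-1)^{P^e}\pmod P .
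\]
This gives the residues of the roots. If $a=1$, the single root of positive
valuation has valuation $v(f(0))=e$.

Fix $\zeta$ with $\zeta^q=1$, and note that it lies in the maximal unramified
extension $U$ of $\mathbb Q_P$. Write $F(\zeta(1+z))=\sum_jb_jz^j$. Then
\[
b_0=-m(\zeta-1),\qquad b_1=n(\zeta^a-\zeta),\qquad
b_j=\zeta^a\binom nj\quad(j\ge2).
\]
In particular $v(b_1)\ge e$. For $1\le j\le P^e$ we have
$v\bigl(\binom mj\bigr)=e-v(j)$, and
$\binom nj=\binom mj+a\binom m{j-1}$. Hence, for $1\le i\le e$,
\[
v(b_{P^i})=e-i,\qquad v(b_j)\ge e-i+1\quad(1\le j<P^i).
\]

If $\zeta\ne1$, then $v(b_0)=e$. The descending part of the Newton polygon
therefore passes through
\[
(0,e),\ (P,e-1),\ (P^2,e-2),\ \dots,\ (P^e,0),
\]
and all other points with $j\le P^e$ lie strictly above it. If $\zeta=1$, then
$b_0=b_1=0$ and $v(b_2)=e-v(2)$. The same description then holds with $(0,e)$
replaced by $(2,e)$ if $P$ is odd, and with $(0,e)$ omitted if $P=2$.

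The segments between consecutive listed points have height $1$, and their
lengths are those in (1). These lengths increase strictly, unless $P=2$,
$\zeta\ne1$ and $e\ge2$. Outside that case, let $Z_j$ consist of the roots
$\zeta(1+z)$ belonging to the $j$-th length. Then $v(z)=1/|Z_j|$ on $Z_j$, which
gives (2) and (3).

In the excepted case, define $Z_j$ in the same way for $j\ge3$. There remain
four roots with $v(z)=1/2$. The residues of $z/\sqrt2$ for these are the roots
of $A+BX^2+CX^4$, where $A,B,C$ are the non-zero residues of
$b_0/2^e$, $b_2/2^{e-1}$ and $b_4/2^{e-2}$. In characteristic $2$ this
polynomial has two distinct roots, each of multiplicity two. Let $Z_1$ and $Z_2$
be the corresponding pairs. The absolute Galois group of $U$ acts trivially on
residues and changes $\sqrt2$ at most by a sign, so it preserves each pair. Each
pair is a single orbit, since $v(z)=1/2$. Finally, roots from different pairs
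satisfy $v(z-z')=1/2$. So (2) and (3) hold in this case too. \qed

\end{document}
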